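\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\title{Subadditivity of $\Psi(x,y)$ and multiplicative groups in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Psi(x,y)$ count the positive integers $n\le x$ having no prime
divisor exceeding $y$. In 1985 Hildebrand proved that
$\Psi(x+z,y)\le \Psi(x,y)+\Psi(z,y)$ for $x,z\ge y$, provided that $y$ is
sufficiently large. We prove this for every $y$. We then show that the
smooth numbers are extremal among all multiplicative groups of the same
rank: a coset of a group of rank $s$ contains at most $\Psi(z,p_s)$ out of
any $z$ consecutive positive integers, where $p_s$ is the $s$th prime.
This bound is attained for every $z$ and $s$.
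\end{abstract}

\section{Introduction}
Many sets of integers defined by multiplicative conditions thin out, and it
is tempting to think that no interval contains more of their elements than
the initial interval of the same length. For the primes this is the
inequality $\pi(x+z)\le \pi(x)+\pi(z)$ for $x,z\ge 2$, which goes back to
Hardy and Littlewood \cite{HL}. It is probably false: Hensley and Richards
\cite{HR} showed that it contradicts the prime $k$-tuples conjecture. Thus
a decreasing density is not by itself a good reason for such an inequality.

A positive integer is called {\it $y$-smooth} if none of its prime divisors
exceeds $y$. Let $\Psi(x,y)$ be the number of $y$-smooth integers $n\le x$.
For surveys on this function see Granville \cite{Gr} and Hildebrand and
Tenenbaum \cite{HT}. Here the following is known.

\begin{Thm}
\label{hild} {\rm (Hildebrand \cite{Hi})}.
There is a constant $y_0$ such that for $y\ge y_0$ and $x,z\ge y$ we have
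\begin{equation}
\label{sub}
\Psi(x+z,y)\le \Psi(x,y)+\Psi(z,y).
\end{equation}
\end{Thm}

It has been conjectured (we believe first by Granville) that the
restriction $y\ge y_0$ is superfluous. We have not found a proof in the
literature, and our first result supplies one.

\begin{Thm}
\label{all}
Let $y\ge 1$. Then {\rm (\ref{sub})} holds for all integers $x,z\ge 0$ and
for all real numbers $x,z\ge y$.
\end{Thm}

Let $p_s$ be the $s$th prime and put $p_0=1$. The $p_s$-smooth numbers are
the integers in one particular multiplicative group of rank $s$. One may
try to capture more integers from a given interval by choosing the group to
suit that interval. For example, $4$, $6$ and $9$ lie in one coset of the
group generated by $3/2$. Theorems \ref{hild} and \ref{all} say nothing
about such choices. Our main result is that they never improve on the
smooth numbers in the initial interval.

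\begin{Thm}
\label{main}
Let $s\ge 0$, $x\ge 0$ and $z\ge 1$ be integers. A coset of a subgroup of
$\mathbb C^*$ of rank $s$ contains at most $\Psi(z,p_s)$ of the integers
$x+1,\ldots,x+z$.
\end{Thm}

Equality holds for $x=0$ and the group generated by $p_1,\ldots,p_s$. As
far as we know, Theorem \ref{main} is new even for large $s$, and so is the
following special case. (For $x=0$ this case is obvious, since one can
replace the $i$th prime of $S$ by $p_i$.)

\begin{Cor}
Let $S$ be any set of $s$ primes. Among $z$ consecutive positive integers
at most $\Psi(z,p_s)$ have all their prime divisors in $S$.
\end{Cor}

If one is prepared to lose a factor $2$, then a much shorter argument is
available, and it applies to every arithmetic progression.

\begin{Thm}
\label{ap}
Let $z\ge 2$. A coset of a subgroup of $\mathbb C^*$ of rank $s$ contains
at most $2\Psi(z-1,p_s)$ terms of a non-constant arithmetic progression of
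$z$ rational numbers.
\end{Thm}

For fixed $s$ and $m\rightarrow\infty$ the progression $-m,\ldots,m$ shows
that this is asymptotically sharp. We leave open whether the bound of
Theorem \ref{main} holds for all progressions with positive terms.

The main tool is Lemma \ref{product} in Section \ref{products}, which
compares the product of the integers to be counted with the product of the
smooth numbers up to $z$. It is strong when the interval lies far out. For
the other intervals we use an exact formula, and in Section
\ref{difference} the two are combined to prove Theorem \ref{all}.
In Section \ref{largest} we study what happens to the rank when the
multiples of the largest prime are removed. This gives Theorem \ref{ap},
and it forces a smallest counterexample to Theorem \ref{main} to involve
only primes less than $2p_s$. Section \ref{effective} contains the explicit
estimates needed in that situation, and in Section \ref{final} we show that
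there is no counterexample. Apart from the results we quote, all numerical
steps can be checked by hand.

\section{Notation}
The letter $p$ denotes a prime, $v_p$ the $p$-adic valuation and
$\omega(n)$ the number of distinct prime divisors of $n$. As usual
$\theta(x)=\sum_{p\le x}\log p$.

A {\it block of length $z$} is a set of $z$ consecutive positive integers.
We often use the following remark: on dividing the multiples of $d$ in a
block of length $z$ by $d$, one obtains a (possibly empty) block of length
at most
\begin{equation}
\label{blocks}
\lfloor (z-1)/d\rfloor+1.
\end{equation}

For a finite set $A$ of non-zero rational numbers let $\Gamma(A)$ be the
group generated by the quotients $a/a'$ with $a,a'\in A$. We write $\dim A$
for the rank of $\Gamma(A)$. It is unchanged if $A$ is multiplied by a
constant, and it does not increase on passing to a subset. If $A$ lies in a
coset of a group of rank $s$, then $\dim A\le s$.

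\section{Relating counts to products}
\label{products}
Given $y$ and $z$, put $G(p)=\sum_{j\ge 1}\Psi(z/p^j,y)$. Then
\begin{equation}
\label{cheb}
\prod_{\substack{n\le z\\ n\ y\text{-smooth}}}n=\prod_{p\le y}p^{G(p)}.
\end{equation}
This is Chebyshev's identity for the smooth numbers, on which Hildebrand
based his work on $\Psi(x,y)$, cf. \cite{HT}. Moree \cite{Mo} compares
products of this type in order to prove inequalities between counting
functions for every $x$. We combine (\ref{cheb}) with the device of
Erd\H{o}s \cite{Er} of deleting one integer for each prime.

\begin{Lem}
\label{product}
Let $y\le u$ be primes and let $x\ge z\ge 1$. Let $A$ be a finite set of
$u$-smooth integers exceeding $x$, with $|A|>\Psi(z,y)$. Suppose that every
prime power $d>1$ divides at most $\Psi(z/d,y)+1$ elements of $A$. Then for
every set $N$ of $y$-smooth integers not exceeding $z$ we have
$$x^{|N|-\pi(u)+1}\le \prod_{n\in N}n\prod_{y<p\le u}p^{G(p)}.$$
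\end{Lem}
{\it Proof}. For each $p\le u$ choose an element of $A$ on which $v_p$ is
maximal. Let $A'$ consist of the elements that were not chosen, so that
$|A'|\ge \Psi(z,y)+1-\pi(u)$. If $p^j$ divides an element of $A'$, then it
also divides the element chosen for $p$. Hence $p^j$ divides at most
$\Psi(z/p^j,y)$ elements of $A'$. It follows that
$$x^{\Psi(z,y)+1-\pi(u)}\le \prod_{a\in A'}a\le \prod_{p\le u}p^{G(p)}.$$
Now insert (\ref{cheb}), and note that each of the $\Psi(z,y)-|N|$ factors
$n\notin N$ is at most $x$. \qed

\section{On the difference $\Psi(x,y)+\Psi(z,y)-\Psi(x+z,y)$}
\label{difference}
As long as no integer up to $x+z$ has two large prime factors, this
difference has a simple meaning.

\begin{Lem}
\label{exact}
Let $y$ be a prime and $q$ the next prime. If $x$ and $z$ are positive
integers with $x+z<q^2$, then $\Psi(x,y)+\Psi(z,y)-\Psi(x+z,y)$ equals the
number of primes $p>y$ dividing $\binom{x+z}{z}$.
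\end{Lem}
{\it Proof}. For positive integers $w<q^2$ we have
$\Psi(w,y)=w-\sum_{p>y}\lfloor w/p\rfloor$. The difference is therefore
$$\sum_{p>y}\left(\Big\lfloor \frac{x+z}{p}\Big\rfloor
-\Big\lfloor \frac xp\Big\rfloor-\Big\lfloor \frac zp\Big\rfloor\right).$$
Each summand is $0$ or $1$. Since $p^2>x+z$, it is the exponent of $p$ in
the binomial coefficient. \qed\\

\noindent We also need Sylvester's theorem \cite{Sy}: if $x\ge z\ge 1$ are
integers, then one of $x+1,\ldots,x+z$ has a prime divisor exceeding $z$.\\

\noindent {\it Proof of Theorem} \ref{all}. The case $y<2$ is trivial, so
we may assume that $y=p_s$ with $s\ge 1$. Put $q=p_{s+1}$. Let $H(z)$ be
the statement that every block of length $z$ contains at most $\Psi(z,y)$
integers that are $y$-smooth. It is trivial for $z\le y$. Let $z\ge y$ be
an integer and assume $H(1),\ldots,H(z)$. We claim that
\begin{equation}
\label{plusone}
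\Psi(x+z+1,y)\le \Psi(x,y)+\Psi(z,y)\quad\text{for every integer }x\ge z.
\end{equation}

By Sylvester's theorem some prime $p>z\ge y$ divides one of
$x+1,\ldots,x+z$. If $z<q$, then $\Psi(z,y)=z$ and (\ref{plusone}) follows.
If $x+z<q^2$, we note that $p$ divides $\binom{x+z}{z}$. Lemma \ref{exact}
then gives $\Psi(x+z,y)\le \Psi(x,y)+\Psi(z,y)-1$, and (\ref{plusone})
follows again.

In the remaining case $z\ge q$ and $x\ge q^2/2$. Let $A$ be the set of
$y$-smooth integers among $x+1,\ldots,x+z+1$ and suppose that
$|A|>\Psi(z,y)$. For $d\ge 2$ we have $\lfloor z/d\rfloor+1\le z$. So by
(\ref{blocks}) and the induction hypothesis, $d$ divides at most
$\Psi(z/d,y)+1$ elements of $A$. Lemma \ref{product} with $u=y$ and
$N=\{1,\ldots,q-1\}$ yields
$$x^{q-s}\le (q-1)!\le (q/2)^{q-1}.$$
This is impossible, since $x>(q/2)^2$ and $q\ge 2s+1$. Thus
(\ref{plusone}) is proved.

We can now deduce $H(z+1)$. For the block $x+1,\ldots,x+z+1$ it follows
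from (\ref{plusone}) if $x\ge z$, and it is trivial if $x=0$. If $0<x<z$,
then $H(x)$ gives $\Psi(x+z+1,y)-\Psi(z+1,y)\le \Psi(x,y)$, which is the
required inequality. This completes the induction and proves (\ref{sub})
for integers. For real $x\ge z\ge y$ apply (\ref{plusone}) to
$\lfloor x\rfloor$ and $\lfloor z\rfloor$. \qed

\section{Removing the largest prime}
\label{largest}
On separating the multiples of $p_s$ one obtains Buchstab's identity
\begin{equation}
\label{buch}
\Psi(z,p_s)=\Psi(z,p_{s-1})+\Psi(z/p_s,p_s).
\end{equation}
It has the following counterpart for arbitrary sets. Splitting a set one
prime at a time in this way is familiar from the sum-product problem, cf.
Chang \cite{Ch}.

\begin{Lem}
\label{drop}
Let $A$ be a finite set of non-zero integers with greatest common divisor
$1$, and let $u$ be a prime dividing some element of $A$. Let $A_0$ be the
set of elements not divisible by $u$. Then $\dim A_0\le \dim A-1$.
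\end{Lem}
{\it Proof}. Some but not all elements of $A$ are divisible by $u$. Hence
the homomorphism $v_u:\Gamma(A)\rightarrow \mathbb Z$ is non-zero. Its
kernel contains $\Gamma(A_0)$. \qed\\

\noindent {\it Proof of Theorem} \ref{ap}. Let $A$ be a set of non-zero
terms of the progression with $\dim A\le s$. We use induction on $z+s$, and
so may assume that $\dim A=s$. If $s=0$, then $|A|\le 2$. If $z\le p_s$,
then $|A|\le z\le 2(z-1)=2\Psi(z-1,p_s)$.

Now let $s\ge 1$ and $z>p_s$. Scale $A$ so that it consists of integers
with greatest common divisor $1$. Then $A$ lies in a progression of at most
$z$ integers whose difference $q$ is the greatest common divisor of the
differences of elements of $A$. Let $u$ be the largest prime dividing an
element of $A$. We have $u\ge p_s$ and $u\nmid q$. The multiples of $u$ in
$A$ therefore lie in a progression with $\lfloor (z-1)/p_s\rfloor+1$ terms,
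and this number is at least $2$ and less than $z$. By Lemma \ref{drop} and
the induction hypothesis,
$$|A|\le 2\Psi(z-1,p_{s-1})+2\Psi((z-1)/p_s,p_s),$$
and we conclude by (\ref{buch}). \qed\\

\noindent The next lemma will be used to pass from the multiples of the
largest prime to those of the smaller ones.

\begin{Lem}
\label{dilate}
Let $b$ and $c$ be positive integers with $b\ge 2c$. For every real
$\lambda\ge 1$ the interval $[\lambda c,\lambda b]$ contains at least $b-c$
integers that are $b$-smooth.
\end{Lem}
{\it Proof}. Doubling preserves $b$-smoothness, so we may assume that
$\lambda=1+\delta$ with $0\le \delta<1$. All integers in $[\lambda c,b]$
are $b$-smooth, and there are $b-c+1-\lceil \delta c\rceil$ of them. The
even integers in $(b,\lambda b]$ are $b$-smooth as well, and there are at
least $\lfloor \delta b/2\rfloor\ge \lfloor \delta c\rfloor$ of these. \qed

\section{Effective estimates for the primes in $(y,u]$}
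\label{effective}
Throughout this section $y<u$ are primes and $k\ge 1$ is an integer with
\begin{equation}
\label{adm}
k(u-y)\le y-2.
\end{equation}
We put $h=u-y$ and $t=\pi(u)-\pi(y)$. Condition (\ref{adm}) forces
$y\ge 5$. Hence $h$ is even, $2t\le h$ and $2k\le y-3$. Since the primes
exceeding $3$ are coprime to $6$, we also have
\begin{equation}
\label{six}
3t\le h+1,\qquad 3\pi(p)\le p+5\quad (p\ge 5).
\end{equation}
From Rosser and Schoenfeld \cite{RS} we take the estimates
$$\pi(w)>\frac{w}{\log w}\ \ (w\ge 17),\qquad
\pi(w)<\frac{1.26\,w}{\log w}\ \ (w>1),$$
$$\theta(w)>0.84\,w\ \ (w\ge 101),\qquad \theta(w)<1.02\,w\ \ (w>0).$$

\begin{Lem}
\label{count}
We have $3(tk+1)\le 2\pi(ku)$. If $ku\le 113$, then moreover $tk\le 17$.
\end{Lem}
{\it Proof}. First let $k=1$ and put $n=y-1$, so that $u\le 2n$. We have
$\pi(2n)\le 3\pi(n)$. For $n\ge 17$ this follows from the quoted estimates,
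and for $n=4,6,10,12,16$ it is seen by inspection. Hence
$t+1=\pi(u)-\pi(n)\le 2\pi(u)/3$. If $t\ge 18$, then $h\ge 53$ by
(\ref{six}). Then $y\ge 59$ and $\pi(u)\ge 35$, so that $u>113$.

Now let $k\ge 2$ and put $j=tk$ and $X=ku$. By (\ref{adm}) and (\ref{six}),
\begin{equation}
\label{nine}
X-(9j-2)\ge k(kh+2+h)-3k(h+1)+2=(k-2)(kh-1)\ge 0.
\end{equation}
This proves the second assertion.

If $y\le 97$, then $2\le j\le kh/2<48$. By (\ref{nine}) it suffices to
check that $3(j+1)\le 2\pi(9j-2)$ for $2\le j\le 47$. This follows from the
table below, in which each column also covers the values of $j$ before the
next column.
$$\begin{array}{c|ccccccccc}
j&2&4&7&12&18&24&31&39&46\\ \hline
9j-2&16&34&61&106&160&214&277&349&412\\
\pi(9j-2)&6&11&18&27&37&47&59&70&80
\end{array}$$

Finally let $y\ge 101$. By (\ref{adm}) we have $X<(k+1)y$, and so
$$j\log y\le k(\theta(u)-\theta(y))<\Big(0.18+\frac{0.84}{k+1}\Big)X.$$
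Hence $j<c_kX/\log X$, where
$$c_k=\Big(0.18+\frac{0.84}{k+1}\Big)\Big(1+\frac{\log(k+1)}{\log y}\Big).$$
For $k=2,3,4,5$ we find that $c_k$ is less than $0.57$, $0.51$, $0.47$ and
$0.45$, respectively. For $k\ge 6$ we have $c_k\le 0.3\cdot 2$, as $k+1<y$.
Thus $j<0.6\,\pi(X)$. Since $\pi(X)\ge 15$, the result follows. \qed\\

\noindent Laishram and Shorey \cite{LS} have refined Sylvester's theorem as
follows. If $n>m\ge 3$ and $(n,m)\ne (114,109),(114,113)$, then
\begin{equation}
\label{laishram}
\omega\big(n(n+1)\cdots(n+m-1)\big)\ge
\pi(m)+\Big\lfloor \frac23\pi(m)\Big\rfloor-1.
\end{equation}

\begin{Lem}
\label{middle}
If $x,z\ge ku$ are integers with $x+z<(u+2)^2$, then
$$\Psi(x+z,u)-\Psi(x,u)\le \Psi(z,u)-tk.$$
\end{Lem}
{\it Proof}. Put $m=\min\{x,z\}$ and $n=\max\{x,z\}+1$. The product in
(\ref{laishram}) then equals $m!\binom{x+z}{z}$. As $m\ge u$, it suffices
by Lemma \ref{exact} to find $tk$ primes exceeding $m$ that divide this
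product. Outside the two exceptional cases they are provided by
(\ref{laishram}) and Lemma \ref{count}. In the exceptional cases the
product is divisible by the $17$ primes from $127$ to $211$, and
$tk\le 17$ by Lemma \ref{count}. \qed\\

\noindent For larger $x$ we show that the conclusion of Lemma
\ref{product} cannot hold.

\begin{Lem}
\label{far}
Suppose that $ku<z<(k+1)y$ and $x+z\ge (u+2)^2$. Then $x>z$, and there is a
set $N$ of $y$-smooth integers not exceeding $z$ such that
\begin{equation}
\label{toolarge}
x^{|N|-\pi(u)+1}>\prod_{n\in N}n\prod_{y<p\le u}p^{k}.
\end{equation}
\end{Lem}
{\it Proof}. Since $2k\le y-3$, we have $z<u^2/2<x$.

Let $k=1$. Then $u<z<2y$, and so $x>u^2$. Let $N$ consist of the positive
integers up to $u$ other than the $t$ primes in $(y,u]$. The right hand
side of (\ref{toolarge}) is then $u!$, which is at most $u^{u-2}$ since
$u\ge 5$. From $2h\le u-2$ and (\ref{six}) we obtain $t\le u/6$, and hence
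$$|N|-\pi(u)+1\ge u-\frac u6-\frac{u+5}{3}+1=\frac u2-\frac23.$$
Thus the left hand side exceeds $u^{u-4/3}$.

Let $k\ge 2$. Then (\ref{adm}) forces $y\ge 11$. Let $N$ consist of
$1,\ldots,y$ and the even integers in $(y,2y]$, so that $|N|=(3y+1)/2$. By
the inequality of the arithmetic and geometric means, the right hand side
of (\ref{toolarge}) is at most
$$(u/2)^y\,(3u/2)^{(y+1)/2}\,u^{tk}.$$
By (\ref{six}) we have $\pi(u)\le (y+5)/3+t$. The exponent of $x$ is
therefore at least $\alpha:=(7y-1)/6-t$, which is positive, and the left
hand side exceeds $(u^2/2)^{\alpha}$. So it is enough to show that
$$u^{\beta}\ge 2^{\alpha-y}(3/2)^{(y+1)/2},\quad\text{where}\quad
\beta=2\alpha-|N|-tk=\frac{5(y-1)}{6}-t(k+2).$$
As $\alpha-y\le (y-7)/6$, the logarithm of the right hand side is less than
$0.32\,y$. It remains to check that $\beta\log u\ge 0.32\,y$.

If $t=1$, then $k+2\le (y+1)/2$ gives $\beta\ge (y-4)/3$. This suffices,
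since $y\ge 11$ and $\log u>2.5$. If $t\ge 2$, then $h\ge 6$, so that
$y\ge 17$ and $\log u>3$. Using $k+2h\le kh+2$ we find that
$$t(k+2)\le \frac{(h+1)(k+2)}{3}\le \frac{2kh+4}{3}\le \frac{2y}{3}.$$
Thus $\beta\log u\ge (y-5)/2\ge 0.32\,y$. \qed

\section{The proof of Theorem \ref{main}}
\label{final}
We must show that a subset $A$ of the block $I=\{x+1,\ldots,x+z\}$ with
$\dim A\le s$ has at most $\Psi(z,p_s)$ elements. Suppose not. Choose a
counterexample with $z$ minimal and, subject to this, with $s$ minimal. Put
$y=p_s$. Clearly $s\ge 1$ and $z>y$. In particular $z\ge 3$, so that the
number (\ref{blocks}) is less than $z$ for $d\ge 2$. By the minimality of
$z$, the number of multiples of an integer $d\ge 2$ in $A$ is at most
\begin{equation}
\label{multiples}
\Psi(\lfloor (z-1)/d\rfloor+1,y)\le \min\{\Psi(z,y),\ \Psi(z/d,y)+1\}.
\end{equation}
In particular $A$ has greatest common divisor $1$.

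Let $u$ be the largest prime dividing an element of $A$. By Theorem
\ref{all} we have $u>y$. Put $k=\lfloor z/y\rfloor$. By Lemma \ref{drop}
and the minimality of $s$, at most $\Psi(z,p_{s-1})$ elements of $A$ are
coprime to $u$. By (\ref{buch}), more than $\Psi(k,y)$ elements are then
divisible by $u$. Comparison with the left hand side of (\ref{multiples})
shows that $\lfloor (z-1)/u\rfloor\ge k$, and thus
\begin{equation}
\label{window}
ku<z<(k+1)y.
\end{equation}
Hence (\ref{adm}) holds, and Section \ref{effective} applies with
$t=\pi(u)-s$.

We note two consequences of (\ref{window}). First, $\Psi(k,y)=k$ as $k<y$,
and $I$ contains at most $k+1$ multiples of $u$. So $I$ contains exactly
$k+1$ multiples of $u$, and all of them belong to $A$. Secondly, every
prime in $(y,u]$ has exactly $k$ multiples up to $z$, with cofactors less
than $y$. Therefore
\begin{equation}
\label{gain}
\Psi(z,u)=\Psi(z,y)+tk.
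\end{equation}
We now distinguish three cases according to the position of $I$.\\

\noindent {\tt The case} $x+z\ge (u+2)^2$. By Lemma \ref{far} we have
$x>z$. By (\ref{multiples}) the conditions of Lemma \ref{product} are then
satisfied. Moreover $G(p)=k$ for $y<p\le u$, since $z<y^2$. The conclusion
of Lemma \ref{product} contradicts (\ref{toolarge}).\\

\noindent {\tt The case} $x\ge ku$ {\tt and} $x+z<(u+2)^2$. The elements of
$A$ are $u$-smooth. By Lemma \ref{middle} and (\ref{gain}) we get
$|A|\le \Psi(z,y)$, a contradiction.\\

\noindent {\tt The case} $x<ku$. The multiples of $u$ in $I$ are
$uc,u(c+1),\ldots,ub$, where $c=\lfloor x/u\rfloor+1\le k$ and $b=c+k$.
Note that $2c\le b\le 2k<y$. All these multiples lie in $A$, so $\Gamma(A)$
contains the quotient of any two integers in $[c,b]$. In particular it
contains $2$. Every positive integer $n\le b$, including $n=1$, can be
brought into $[c,b]$ by repeated doubling. It follows that $\Gamma(A)$
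contains all primes up to $b$.

Let $L$ consist of $1$ and the primes in $(b,u]$, so that
$|L|=s+t-\pi(b)+1$. For $\ell\in L$ put
$$B_{\ell}=\{\ell m:\ m\text{ is $b$-smooth},\ uc\le \ell m\le ub\}.$$
These are pairwise disjoint sets of $u$-smooth integers in $I$. By Lemma
\ref{dilate} with $\lambda=u/\ell$, each has at least $b-c=k$ elements.

Suppose that $A$ meets $B_{\ell}$ for exactly $j$ values
$\ell_1,\ldots,\ell_j$ of $\ell$. (We have $j\ge 1$, as $A$ meets $B_u$.)
Then $\Gamma(A)$ contains $\ell_2/\ell_1,\ldots,\ell_j/\ell_1$. Together
with the primes up to $b$ these numbers are multiplicatively independent,
and so $\pi(b)+j-1\le s$. Hence at least $|L|-j\ge t$ of the sets
$B_{\ell}$ are disjoint from $A$. By Theorem \ref{all} and (\ref{gain}) we
arrive at
$$|A|\le \Psi(x+z,u)-\Psi(x,u)-tk\le \Psi(z,u)-tk=\Psi(z,y).$$
This contradiction completes the proof. \qed

\end{document}
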